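\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\tl}{\tilde\ell}
\newcommand{\cqfd}{\hfill$\diamondsuit$\medskip}
\newcommand{\pf}[1]{\noindent{\sc Proof#1:} }

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}

\title{\bf A penalized algorithm for bandits with several optimal actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce a penalized algorithm for linear bandits, contextual bandits and bandits with a feedback graph. With $K$ actions and a feedback of dimension $d$, its regret after $n$ steps is $O(\sqrt{dn\log K})$ against any adversary. In a stochastic environment with smallest positive gap $\Delta_*$, the regret is $O(d\log K\log n/\Delta_*)$, up to a term independent of $n$, and the expected gap of the $n$-th action is $O(1/n)$. These bounds hold for any number of optimal actions, which removes the uniqueness assumption of earlier ``best of both worlds'' results for these problems.
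\end{abstract}

\bigskip
\noindent{\em AMS classification:} 62L20, secondary 62L05, 68T05, 68W27.

\section*{Introduction}

In~\cite{LP}, Lamberton and Pag\`es added a vanishing penalty to the two-armed bandit algorithm of learning theory. The penalty disappears from the limiting dynamics, but it keeps returning some weight to the neglected arm, and this is enough to keep the procedure out of its trap. They then studied the error after a suitable normalization. The noise may remain of order one at this scale, but a mean-reverting drift makes the normalized error tight. This gives a rate of convergence whose order does not depend on the unknown parameters. Gadat, Panloup and Saadane~\cite{GPS} later derived regret bounds from the moments of the same normalized error. We apply this method to a question about bandit problems with structured feedback.

Think of a driver who chooses every day one of $K$ routes and only learns the duration of that trip. Routes share road segments, so the durations depend on a number $d$ of parameters which may be much smaller than $K$. The regret is the expected time lost over $n$ days with respect to the best fixed route. It can be kept of order $\sqrt n$ when the traffic is arbitrary, and of order $\log n$ when the days are independent and identically distributed. Following Bubeck and Slivkins~\cite{BS}, one looks for a single procedure with both properties.

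For $K$ unrelated arms, the optimal orders are attained by the Tsallis-INF algorithm of Zimmert and Seldin~\cite{ZS}. Linear bandits were considered in~\cite{LLWZZ,IT,KZL}. Dann, Wei and Zimmert~\cite{DWZ} obtained the pair of bounds
\begin{equation}\label{pair}
O\bigl(\sqrt{dn\log K}\bigr)\qquad\mbox{and}\qquad O\Bigl(\frac{d\log K\,\log n}{\Delta_*}\Bigr)
\end{equation}
for linear and contextual bandits, together with similar bounds for feedback graphs. Here $\Delta_*$ is the smallest positive gap between the mean loss of an action and the optimal one. Ito, Tsuchiya and Honda~\cite{ITH} reached bounds of this form by a direct regularization method; see also~\cite{ZT} for recent work on the linear case.

The logarithmic bounds of~\cite{ZS,LLWZZ,IT,KZL,DWZ,ITH} assume that {\em the optimal action is unique}. The usual ``self-bounding'' proof estimates the regret in terms of the probabilities $1-p_k(x^*)$ of not playing the optimal action $x^*$, and then uses the fact that the regret is at least $\Delta_*\sum_k\E(1-p_k(x^*))$. The second step fails as soon as two actions are tied. In~\cite{DWZ}, the algorithm itself is organized around a single candidate action. Yet ties are common in structured problems: two routes may be equally fast, and two decision rules may differ only in situations that never occur.

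For unrelated arms, the assumption was removed by Ito~\cite{Ito} and by Jin, Liu and Luo~\cite{JLL}, and the testing procedure of Auer and Chiang~\cite{AC} does not need it. Methods which estimate the gaps, such as~\cite{SL} or, for feedback graphs,~\cite{RHCS}, lead to $(\log n)^2$. The extension to other problems is left as an open direction in~\cite{DWZ,JLL}. To our knowledge, no algorithm for linear or contextual bandits was known to have a regret of order $\log n$ in the presence of ties and of order $\sqrt n$ against an adversary.

Our procedure draws the action $x$ with probability
\[
p_n(x)=\Bigl(\frac{a_n}{W_n(x)}\Bigr)^{r+1}+q_n(x)\,\frac{a_n^2}{W_n(x)\,(W_n(x)+\lambda a_n)},
\]
where $W_n(x)$ is the estimated cumulative loss of $x$, shifted by a normalizing constant, $r$ is of order $\log K$, $a_n$ is of order $\sqrt{dn\log K}$, and $\lambda$ depends only on $K$. The first term behaves like exponential weights. The second one carries the penalty. If $v_{n+1}(x)$ bounds the second moment of the loss estimate for $x$, the vector $q_n$ follows the linear recursion
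\[
q_{n+1}(x)=q_n(x)+\rho_n\Bigl(\frac1{2K}+\frac{p_n(x)v_{n+1}(x)}{2d}-q_n(x)\Bigr),\qquad \rho_n\sim\frac rn .
\]
Thus a vanishing fraction $\rho_n$ of the weights is taken back at each step, and it is handed out again in favour of the actions which are poorly observed. Whenever the estimate of an action is too noisy, $\log q_n(x)$ increases by an amount which offsets this noise. Since $\log q_n(x)$ stays in an interval of length $\log(2K)$, the accumulated noise is under control. As in~\cite{LP}, we then prove that a normalized error has a mean-reverting drift. This is done for each action separately, so ties play no role.

Several ingredients come from elsewhere. The implicit normalization is due to Audibert and Bubeck~\cite{AB}, and the inverse square tail is that of Tsallis-INF. The downward bias of the estimates goes back to~\cite{ACFS}; see also~\cite{ZL}. Allowing an action a variance which grows with its estimated gap is the principle of~\cite{Dudik,LLWZZ}. The recursion for $q_n$ is a damped relative of the multiplicative algorithm for optimal designs~\cite{STT}. For Tsallis-INF with unrelated arms, the last iterate is studied in~\cite{ZHZ1}, and a Lyapunov function for the estimated gaps is used in~\cite{ZHZ2}.

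\smallskip
Section~\ref{S1} describes the framework and the algorithm, and proves the first bound in~(\ref{pair}) for an arbitrary environment. Section~\ref{S2} deals with stochastic environments, possibly corrupted. We show there that the expected gap of the $n$-th action is eventually $O(d\log K/(\Delta_* n))$. We deduce that the algorithm is infallible and that it satisfies the second bound in~(\ref{pair}), up to an additive term independent of $n$. Hence {\em one algorithm, which knows neither the horizon nor the nature of the environment, has both rates whatever the number of optimal actions}.

\bigskip
\noindent{\sc Notation.} For two functions $p$, $f$ on the set of actions, $\langle p,f\rangle=\sum_xp(x)f(x)$. The $L^s$-norm of a random variable is $\|\cdot\|_s$. The letter $C$ stands for universal constants, which may change from line to line. In a computation about the step from $n$ to $n+1$, we often drop the time indices and the action.

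\section{The penalized algorithm in an arbitrary environment}\label{S1}

\subsection{The framework}

Let $\A$ be a set of $K\ge2$ actions and let $\F_0\subset\G_1\subset\F_1\subset\G_2\subset\cdots$ be $\sigma$-fields. After $n$ steps, the learner chooses an $\F_n$-measurable probability $p_n$ on $\A$, with full support. The environment chooses a $\G_{n+1}$-measurable loss function $\ell_{n+1}:\A\to[0,1]$, which may depend on the whole past. An action $A_{n+1}$ is then drawn, with law $p_n$ given $\G_{n+1}$, and the learner receives some feedback. The action and the feedback are $\F_{n+1}$-measurable. The regret (often called pseudo-regret) is
\[
R_n=\max_{x\in\A}\ \E\sum_{k=1}^n\bigl(\ell_k(A_k)-\ell_k(x)\bigr).
\]
We make only one assumption on the feedback. It is the usual condition under which exponential weights are analysed.

\medskip
\noindent{\bf (H)} There is a known $d\ge1$ such that, after step $n+1$, the learner can compute estimates $\hat\ell_{n+1}(x)$ and $\G_{n+1}$-measurable numbers $v_{n+1}(x)$, $x\in\A$, with
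\[
\E(\hat\ell_{n+1}(x)\,|\,\G_{n+1})=\ell_{n+1}(x),\quad
\E(\hat\ell_{n+1}(x)^2\,|\,\G_{n+1})\le v_{n+1}(x),\quad
\langle p_n,v_{n+1}\rangle\le d .
\]

\smallskip
\noindent{\em Linear bandits.} The set $\A$ spans $\R^d$ and $\ell(x)=\theta^{\top}x$, where $\theta$ changes with time. The learner observes a variable $O$ whose mean, given $\G_{n+1}$ and $A$, is $\ell(A)$, and whose conditional second moment is at most $1$. With $V=\sum_xp(x)xx^{\top}$, take $\hat\ell(x)=O\,x^{\top}V^{-1}A$ and $v(x)=x^{\top}V^{-1}x$. Then $\langle p,v\rangle=d$. Losses in $[-1,1]$ reduce to this case by rescaling and adding one coordinate.

\smallskip
\noindent{\em Contextual bandits.} Each $x\in\A$ is a policy, which maps a context to one of $J$ arms. The environment chooses a context $s$ and arm losses $l(j)\in[0,1]$, and $\ell(x)=l(x(s))$. The learner sees $s$ and $l(A(s))$. With $P(j)=\sum_{x(s)=j}p(x)$, take $v(x)=1/P(x(s))$ and $\hat\ell(x)=v(x)\,l(A(s))\ind_{\{x(s)=A(s)\}}$. Then (H) holds with $d=J$.

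\smallskip
\noindent{\em Feedback graphs.} The actions are the vertices of an undirected graph. The learner sees the losses on the set $N(A)$ formed by $A$ and its neighbours. Take $v(x)=1/p(N(x))$ and $\hat\ell(x)=v(x)\ell(x)\ind_{\{A\in N(x)\}}$. Then (H) holds with $d$ equal to the independence number of the graph~\cite{MS}. Indeed, give each vertex $x$ an independent exponential clock of rate $p(x)$. The vertices $x$ which ring first within $N(x)$ form an independent set, whose expected size is $\langle p,v\rangle$.

\subsection{Definition and basic properties}

The parameters of the algorithm are
\[
r=\max(8,\log K),\quad \lambda=3r\log r,\quad t_n=n+8r,\quad \rho_n=\frac r{t_n},\quad a_n=8\sqrt{rd\,t_n}.
\]
We will use freely that $\lambda\ge49$, $\rho_n\le1/8$, $a_n\ge22r$, and that
\begin{equation}\label{param}
\frac{rd}{a_n}=\frac{a_n}{64\,t_n},\qquad 0\le a_{n+1}-a_n\le\frac{a_n}{2t_n},\qquad\sum_{k=0}^{n-1}\frac{a_k}{t_k}\le2a_n .
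\end{equation}
We also record the numerical inequality
\begin{equation}\label{num}
\Bigl(1-\frac1{4r}\Bigr)^{-r-2}\le\exp\Bigl(\frac{r+2}{4r-1}\Bigr)\le e^{10/31}\le1.4 .
\end{equation}

The state of the algorithm consists of two functions $L_n$ and $q_n$ on $\A$, with $L_0=0$ and $q_0=1/K$. For $w>0$, set
\[
g_{n,x}(w)=\Bigl(\frac{a_n}w\Bigr)^{r+1}+q_n(x)\,\frac{a_n^2}{w(w+\lambda a_n)} .
\]
The map $\nu\mapsto\sum_xg_{n,x}(L_n(x)-\nu)$ increases continuously from $0$ to $+\infty$ on $(-\infty,\min L_n)$. Let $\nu_n$ be the point where it equals $1$, and put
\[
W_n(x)=L_n(x)-\nu_n,\qquad p_n(x)=g_{n,x}(W_n(x)).
\]
After the draw of $A_{n+1}$, the estimates are truncated and biased downwards. With $T_m(y)=\max(-m,\min(y,m))$, let
\begin{gather*}
b_{n+1}(x)=\min\Bigl(1,\frac{4r\,v_{n+1}(x)}{W_n(x)}\Bigr),\\
\tl_{n+1}(x)=\Bigl(T_{W_n(x)/(8r)}\bigl(\hat\ell_{n+1}(x)\bigr)-b_{n+1}(x)\Bigr)\ind_{\{b_{n+1}(x)<1\}}.
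\end{gather*}
The new state is
\begin{equation}\label{algo}
L_{n+1}=L_n+\tl_{n+1},\qquad q_{n+1}=(1-\rho_n)q_n+\rho_n\sigma_{n+1},
\end{equation}
where $\sigma_{n+1}(x)=\frac1{2K}+\frac1{2d}\,p_n(x)v_{n+1}(x)$. By (H), we have $\sum_x\sigma_{n+1}(x)\le1$.

\begin{Lem}\label{L1}
For $n\ge0$ and $x\in\A$, the following holds.

\smallskip
\noindent$(a)$ $q_n(x)\ge1/(2K)$ and $\sum_yq_n(y)\le1$.

\smallskip
\noindent$(b)$ $W_n(x)\ge a_n$, $\ \sum_y(a_n/W_n(y))^r\le e\ $ and $\ \langle p_n,W_n^2\rangle\le9a_n^2$.

\smallskip
\noindent$(c)$ $\displaystyle q_{n+1}(x)\ge(1-\rho_n)\,q_n(x)\Bigl(1+\frac{8r\,b_{n+1}(x)}{W_n(x)+\lambda a_n}\Bigr)$.
\end{Lem}

\pf{} Claim $(a)$ follows from~(\ref{algo}) by induction. For $(b)$, note that $\sum_y(a/W(y))^{r+1}\le1$, so that $W\ge a$. By H\"older's inequality,
\[
\sum_y\bigl(a/W(y)\bigr)^{r+1-s}\le K^{s/(r+1)}\le e^s,\qquad s=1,2 .
\]
Hence $\langle p,W^2\rangle\le e^2a^2+a^2\sum_yq(y)\le9a^2$. For $(c)$, we use $v\ge bW/(4r)$ and $\rho a^2=64r^2d$ to write
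\[
\frac\rho{2d}\,p\,v\ge\frac\rho{2d}\cdot\frac{q\,a^2}{W(W+\lambda a)}\cdot\frac{bW}{4r}=q\,\frac{8rb}{W+\lambda a},
\]
and we insert this in~(\ref{algo}).\cqfd

Part $(c)$ expresses the effect of the penalty and will be the key to Section~\ref{S2}. We now turn to the estimates. Set $\bar v_{n+1}(x)=v_{n+1}(x)\ind_{\{b_{n+1}(x)<1\}}$, so that $\bar v\le bW/(4r)$, and
\[
\xi_{n+1}=\sum_xp_n(x)\Bigl(\tl_{n+1}(x)-\frac{r\,\tl_{n+1}(x)^2}{W_n(x)}\Bigr).
\]

\begin{Lem}\label{L2}
Write $\E^{\G}$ for the expectation given $\G_{n+1}$. For each action,
\begin{equation}\label{est}
|\tl|\le\frac W{4r},\qquad-\frac32\,b\le\E^{\G}(\tl-\ell)\le-\frac{2r\bar v}W,\qquad\E^{\G}(\tl-\ell)^2\le\bar v+\frac94 .
\end{equation}
Moreover,
\begin{equation}\label{xi}
|\xi|\le\frac ar,\qquad0\le\E^{\G}\bigl(\langle p,\ell\rangle-\xi\bigr)\le\frac a{4t},\qquad\E^{\G}\xi^2\le15d .
\end{equation}
\end{Lem}

\pf{} If $b=1$, then $\tl=0$, $\bar v=0$ and~(\ref{est}) is clear. Suppose $b<1$ and let $m=W/(8r)$. Since $m\ge1$, we have $|\tl|\le m+1\le W/(4r)$. Since $|y-T_m(y)|\le y^2/(4m)$, the truncation moves the conditional mean by at most $v/(4m)=b/2$. Therefore $\E^{\G}(\tl-\ell)\in[-3b/2,-b/2]$, where $b/2=2r\bar v/W$. The conditional variance of $\tl$ is at most $v$, and~(\ref{est}) follows.

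The bound on $|\tl|$ gives $|\xi|\le\frac54\langle p,|\tl|\rangle\le\frac5{16r}\langle p,W\rangle$, and $\langle p,W\rangle\le3a$ by Lemma~\ref{L1}$(b)$. Hence $|\xi|\le a/r$. Next, $\E^{\G}\tl^2\le2(v+\frac94)+2$, so that $\E^{\G}\langle p,\tl^2\rangle\le9d$ and $\E^{\G}\xi^2\le\frac{25}{16}\,9d\le15d$. Finally, $\E^{\G}\xi\le\E^{\G}\langle p,\tl\rangle\le\langle p,\ell\rangle$, while $W\ge a$ yields
\[
\E^{\G}\bigl(\langle p,\ell\rangle-\xi\bigr)\le\frac32\langle p,b\rangle+\frac ra\,9d\le\frac{15\,rd}a\le\frac a{4t}.
\]
\cqfd

Since $\min W_n\le3a_n$, we have $W_n\le3a_n+\max L_n-\min L_n$. By~(\ref{est}) and induction, $L_n$, $W_n$ and $\nu_n$ are bounded random variables for each $n$, so no question of integrability arises below.

\subsection{The worst-case regret}

\begin{Thm}\label{T1}
Under {\rm(H)}, in any environment, we have $R_n\le170\sqrt{rd\,n}$ for all $n\ge1$.
\end{Thm}

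The theorem rests on a pathwise lower bound for the normalizing constant, which we will need again in Section~\ref{S2}. Define
\[
\Psi_n=-3a_0+\sum_{k=0}^{n-1}\Bigl(\xi_{k+1}-\frac{6a_k}{t_k}\Bigr).
\]

\begin{Pro}\label{P1}
For all $n\ge0$, we have $\nu_n\ge\Psi_n$.
\end{Pro}

\pf{} Let $G_{n,x}(w)=\int_w^\infty g_{n,x}(u)\,du=F(a_n,w)+q_n(x)H(a_n,w)$, where
\[
F(a,w)=\frac ar\Bigl(\frac aw\Bigr)^r,\qquad H(a,w)=\frac a\lambda\log\Bigl(1+\frac{\lambda a}w\Bigr).
\]
Since $1+2\lambda\le r^3$, we have
\begin{equation}\label{Hbound}
H(a,w)\le a/r\qquad\mbox{for }w\ge a/2 .
\end{equation}
The function $\nu\mapsto\nu-\sum_xG_{n,x}(L_n(x)-\nu)$ is concave on $(-\infty,\min L_n)$ and its derivative vanishes at $\nu_n$. Its maximum $\Phi_n$ is therefore attained at $\nu_n$, and $\Phi_n\le\nu_n$. We will show that $\Phi_n\ge\Psi_n$. For $n=0$, the choice $\nu=-ea_0$ gives
\[
\Phi_0\ge-ea_0-Ke^{-r}\,\frac{a_0}r-\frac{a_0}r\ge-3a_0 .
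\]

Now fix $n$ and let $w_x=W_n(x)+\tl_{n+1}(x)$. By~(\ref{est}), $w_x\ge(1-\frac1{4r})W_n(x)\ge a_n/2$. Taking $\nu=\nu_n$ in the definition of $\Phi_{n+1}$, we get
\begin{equation}\label{split}
\Phi_{n+1}-\Phi_n\ge-\sum_x\bigl(G_{n,x}(w_x)-G_{n,x}(W_n(x))\bigr)-\sum_x\bigl(G_{n+1,x}(w_x)-G_{n,x}(w_x)\bigr).
\end{equation}
The function $g=g_{n,x}$ is decreasing and satisfies $|g'(w)|\le(r+1)g(w)/w$. In particular, $w^{r+1}g(w)$ is non-decreasing. With~(\ref{num}), it follows that $|g'(w)|\le1.4\,(r+1)p/W\le2rp/W$ for $w\ge(1-\frac1{4r})W$. By Taylor's formula,
\[
G_{n,x}(w_x)-G_{n,x}(W)\le-p\,\tl+\frac{r\,p\,\tl^2}W ,
\]
so that the first sum in~(\ref{split}) is at most $-\xi_{n+1}$.

For the second sum, recall that $a_{n+1}^2=(1+1/t)a^2$. Thus $F(a_{n+1},w)=(1+1/t)^{(r+1)/2}F(a,w)\le(1+\rho)F(a,w)$. Using~(\ref{num}) and Lemma~\ref{L1}$(b)$, we obtain
\[
\sum_x\bigl(F(a_{n+1},w_x)-F(a,w_x)\bigr)\le\rho\cdot1.4\,e\,\frac ar\le\frac{4a}t .
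\]
By concavity of the logarithm, $H(a_{n+1},w)\le(1+1/t)H(a,w)$. Since $q_{n+1}\le q_n+\rho\sigma$, Lemma~\ref{L1}$(a)$ and~(\ref{Hbound}) give
\[
\sum_x\bigl(q_{n+1}(x)H(a_{n+1},w_x)-q_n(x)H(a,w_x)\bigr)\le\Bigl(\frac1t+\Bigl(1+\frac1t\Bigr)\rho\Bigr)\frac ar\le\frac{2a}t .
\]
Hence $\Phi_{n+1}-\Phi_n\ge\xi_{n+1}-6a_n/t_n=\Psi_{n+1}-\Psi_n$.\cqfd

\pf{ of Theorem~\ref{T1}} Let $x\in\A$. By Proposition~\ref{P1}, Lemma~\ref{L1}$(b)$ and~(\ref{est}),
\[
\E\Psi_n\le\E L_n(x)-a_n\le\E\sum_{k=1}^n\ell_k(x)-a_n .
\]
On the other hand, $\E\,\ell_{k+1}(A_{k+1})=\E\langle p_k,\ell_{k+1}\rangle$, so that~(\ref{xi}) and~(\ref{param}) yield
\[
\E\Psi_n\ge\E\sum_{k=1}^n\ell_k(A_k)-3a_0-\frac{25}2\,a_n .
\]
Therefore $R_n\le15a_n=120\sqrt{rd(n+8r)}$, which proves the theorem for $n\ge8r$. For $n<8r$, it suffices to write $R_n\le n\le\sqrt{8rn}$.\cqfd

\section{The rate of convergence in a stochastic environment}\label{S2}

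Throughout this section, we assume (H) together with the following condition.

\medskip
\noindent{\bf (S)} There are a constant $\Gamma\ge0$, a deterministic function $\Delta:\A\to[0,1]$ with $\min\Delta=0$, and $\G_n$-measurable functions $\ell'_n:\A\to[0,1]$ such that, for all $n\ge0$ and $x,y\in\A$,
\[
\E\bigl(\ell'_{n+1}(x)-\ell'_{n+1}(y)\,|\,\F_n\bigr)=\Delta(x)-\Delta(y),
\]
and the corruptions $c_n=\ell_n-\ell'_n$ satisfy $\sum_{n\ge1}\max_x|c_n(x)|\le\Gamma$ almost surely.

\medskip
Independent and identically distributed losses correspond to $\Gamma=0$. Condition (S) also covers the stochastically constrained adversaries of~\cite{WL} and the corruptions of~\cite{LML}. The function $\Delta$ may vanish at any number of actions.

\begin{Thm}\label{T2}
There is a universal constant $C_0$ such that, for all $\e\in(0,1]$ and all $n\ge C_0(\lambda^2rd/\e^2+\Gamma/\e)$,
\[
\E\Bigl(\Delta(A_{n+1})\,\ind_{\{\Delta(A_{n+1})\ge\e\}}\Bigr)\le C_0\Bigl(\frac{rd}{\e n}+\frac{\Gamma^2}{\e n^2}\Bigr).
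\]
\end{Thm}

\begin{Thm}\label{T3}
Assume that $\Delta$ is not identically zero and let $\Delta_*$ be its smallest positive value. Then, for all $n\ge1$,
\[
R_n\le C\Bigl(\frac{rd}{\Delta_*}\,(\log n+\lambda)+\Gamma\Bigr).
\]
Moreover, the algorithm is infallible: $\sum_{\Delta(x)=0}p_n(x)\to1$ almost surely.
\end{Thm}

Recall that $r=O(\log K)$. Theorems~\ref{T1} and~\ref{T3} thus give the pair of bounds~(\ref{pair}) in the three examples of Section~\ref{S1}, up to an additive term of order $d\,r^2\log r/\Delta_*$. The algorithm does not use $\Delta$, $\Gamma$ or $\e$.

\subsection{The normalized algorithm}

The drift of $W_n(x)$ involves the regret of the learner, which is the quantity we want to bound. We avoid this circularity by working with a larger process, in which the regret is added back. Set
\[
D_n(x)=L_n(x)-\Psi_n+\lambda a_n+2\Gamma+\sum_{k=0}^{n-1}\bigl(\langle p_k,\Delta\rangle+\langle p_k,c_{k+1}\rangle-c_{k+1}(x)\bigr).
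\]
Fix an arbitrary action $x^*$ with $\Delta(x^*)=0$. The last sum is at least $-2\Gamma$, and $\Psi_n\le\nu_n$ by Proposition~\ref{P1}. Also $L_n(x)-L_n(x^*)\le W_n(x)$. Therefore
\begin{equation}\label{sandwich}
W_n(x)+\lambda a_n\ \le\ D_n(x)\ \le\ W_n(x)+D_n(x^*)+2\Gamma .
\end{equation}
We will see that $D_n(x^*)$ is at most of order $\sqrt n$, whereas $D_n(x)$ is at least of order $n\Delta(x)$. Accordingly, the normalized error is
\[
Y_n(x)=\frac{t_n\,\Delta(x)}{D_n(x)},\qquad\bar Y_n=\max_{x\in\A}Y_n(x).
\]
We write $\E_n$ for the expectation given $\F_n$, and $\omega_n=\lambda a_n/t_n$.

\begin{Lem}\label{L3}
Fix $n$ and $x$, and let $D=D_n(x)$ and $z=(D_{n+1}(x)-D)/D$. Then $|z|\le1/(4r)$, and
\begin{gather}
\Delta(x)-\frac32\,\E_nb\ \le\ D\,\E_nz\ \le\ \Delta(x)+\omega-\frac{2r\,\E_n\bar v}W,\label{mean}\\
rD\,\E_nz^2\le\frac{2r\,\E_n\bar v}D+\omega .\label{var}
\end{gather}
\end{Lem}

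\pf{} Since $c=\ell-\ell'$, we have $Dz=(\tl(x)-\ell(x))+\zeta$, where
\[
\zeta=\bigl(\langle p,\ell\rangle-\xi\bigr)+\frac{6a}t+\lambda(a_{n+1}-a_n)+\eta,\qquad\eta=\ell'(x)-\langle p,\ell'\rangle+\langle p,\Delta\rangle .
\]
By (S), $|\eta|\le2$ and $\E_n\eta=\Delta(x)$. Using~(\ref{xi}),~(\ref{param}) and $\frac{25}4+\frac\lambda2\le\lambda$, we obtain
\[
\Delta(x)\le\E_n\zeta\le\Delta(x)+\omega,\qquad|\zeta|\le|\xi|+3+\omega .
\]
The first of these inequalities and~(\ref{est}) give~(\ref{mean}). The second one, together with $4\le a/r$ and $\omega\le\lambda a/(8r)$, gives
\[
D|z|\le\frac W{4r}+\frac ar+4+\omega\le\frac W{4r}+\Bigl(2+\frac\lambda8\Bigr)\frac ar\le\frac{W+\lambda a}{4r}\le\frac D{4r}.
\]
It also gives $\E_n\zeta^2\le3(15d+9+\omega^2)$. By~(\ref{est}),
\[
D^2\,\E_nz^2\le2\E_n\bar v+\frac92+2\E_n\zeta^2\le2\E_n\bar v+149d+6\omega^2 .
\]
Finally, $D\ge\lambda a$, so that
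\[
\frac{r(149d+6\omega^2)}D\le\Bigl(\frac{149}{64\lambda^2}+6\rho\Bigr)\omega\le\omega ,
\]
and~(\ref{var}) follows.\cqfd

\subsection{Moment bounds}

By Taylor's formula and~(\ref{num}), we have
\begin{equation}\label{taylor}
(1+z)^{\pm r}\le1\pm rz+r^2z^2\qquad\mbox{for }|z|\le\frac1{4r}.
\end{equation}
For an optimal action, the second order term is absorbed by the bias of the estimates.

\begin{Lem}\label{L4}
For all $n\ge0$, we have $\|D_n(x^*)\|_r\le6\lambda a_n+2\Gamma$.
\end{Lem}

\pf{} We apply Lemma~\ref{L3} with $x=x^*$. By~(\ref{taylor}),~(\ref{mean}),~(\ref{var}) and $W\le D$,
\[
\E_n(1+z)^r\le1+\frac rD\Bigl(2\omega-\frac{2r\,\E_n\bar v}W+\frac{2r\,\E_n\bar v}D\Bigr)\le1+\frac{2r\omega}D .
\]
Let $N_n=\|D_n(x^*)\|_r$. Multiplying by $D^r$ and using H\"older's inequality, we get
\[
N_{n+1}^r\le N_n^r+2r\omega_nN_n^{r-1}\le(N_n+2\omega_n)^r .
\]
Hence $N_n\le N_0+4\lambda a_n$ by~(\ref{param}), and $N_0=(3+\lambda)a_0+2\Gamma$.\cqfd

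For the negative power, the bias and the second order term both have the wrong sign. They are absorbed by the penalty.

\begin{Pro}\label{P2}
For all $n\ge0$ and $x\in\A$,
\begin{equation}\label{drift}
\E_n\Bigl(\frac{Y_{n+1}(x)^r}{q_{n+1}(x)}\Bigr)\le\frac{Y_n(x)^r}{q_n(x)}\Bigl(1+\rho_n\bigl(4-Y_n(x)\bigr)\Bigr).
\end{equation}
Consequently, $\sup_n\|\bar Y_n\|_r\le41$.
\end{Pro}

\pf{} Note that $2r\bar v/D\le b/2$. It follows from~(\ref{taylor}),~(\ref{mean}) and~(\ref{var}) that
\[
\E_n(1+z)^{-r}\le1+\frac rD\bigl(2\,\E_nb-\Delta(x)+\omega\bigr)\le1+\rho-\rho Y_n(x)+\frac{2r\,\E_nb}D ,
\]
where we have used $\omega/D\le1/t$. Let $u=8rb/D$, which lies in $[0,1]$. By Lemma~\ref{L1}$(c)$ and~(\ref{sandwich}),
\[
\frac{q_n(x)}{q_{n+1}(x)}\le\frac1{(1-\rho)(1+u)}\le\frac{1-u/2}{1-\rho}.
\]
Since $(1+z)^{-r}\ge e^{-1/4}\ge1/2$, this implies
\[
\frac{q_n(x)}{q_{n+1}(x)}\,(1+z)^{-r}\le\frac1{1-\rho}\Bigl((1+z)^{-r}-\frac{2rb}D\Bigr).
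\]
The terms in $b$ cancel when we take the conditional expectation, and we are left with
\[
\E_n\Bigl(\frac{q_n(x)}{q_{n+1}(x)}\,(1+z)^{-r}\Bigr)\le\frac{1+\rho-\rho Y_n(x)}{1-\rho}.
\]
Now $Y_{n+1}(x)^r=Y_n(x)^r(1+1/t)^r(1+z)^{-r}$, with $(1+1/t)^r\le e^\rho$. Since $e^\rho(1+\rho)/(1-\rho)\le1+4\rho$ for $0\le\rho\le1/8$, we obtain~(\ref{drift}).

For $y\ge0$, we have $y^r(5-y)\le5^{r+1}/(r+1)\le5^r$. As $q_n(x)\ge1/(2K)$, the numbers $m_n=\E\bigl(Y_n(x)^r/q_n(x)\bigr)$ therefore satisfy
\[
m_{n+1}\le(1-\rho_n)\,m_n+\rho_n\cdot2K\,5^r .
\]
We have $Y_0(x)\le t_0/(\lambda a_0)\le1$, so that $m_0\le K$. By induction, $m_n\le2K\,5^r$ for all $n$. Using $q_n\le1$ and $K\le e^r$, we conclude that
\[
\E\,\bar Y_n^r\le\sum_x\E\,Y_n(x)^r\le2K^2\,5^r\le2\,(5e^2)^r\le41^r .
\]
\cqfd

\subsection{The last iterate and the regret}

\pf{ of Theorem~\ref{T2}} Let $U_n=D_n(x^*)+2\Gamma$. By Lemma~\ref{L4}, $\|U_n\|_r\le6\lambda a_n+4\Gamma$, and by~(\ref{sandwich}),
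\begin{equation}\label{key}
t_n\,\Delta(x)\le\bar Y_n\bigl(W_n(x)+U_n\bigr),\qquad x\in\A .
\end{equation}
Set $Z_n=2\bar Y_nU_n/(\e t_n)$ and consider an action with $\Delta(x)\ge\e$. If $W_n(x)\ge U_n$, then~(\ref{key}) gives
\[
\Delta(x)\le\frac{\Delta(x)^2}\e\le\frac{4\bar Y_n^2\,W_n(x)^2}{\e\,t_n^2}.
\]
Otherwise, it gives $\e\le\Delta(x)\le\e Z_n$. Averaging with respect to $p_n$ and using Lemma~\ref{L1}$(b)$, we find
\begin{equation}\label{last}
\sum_{\Delta(x)\ge\e}p_n(x)\Delta(x)\le\frac{36\,a_n^2\,\bar Y_n^2}{\e\,t_n^2}+\e Z_n\ind_{\{Z_n\ge1\}} .
\end{equation}
By Proposition~\ref{P2}, the first term on the right has expectation at most $Crd/(\e t_n)$. For the second term, the Cauchy--Schwarz inequality gives
\[
\|Z_n\|_{r/2}\le\vartheta_n:=\frac{82\,(6\lambda a_n+4\Gamma)}{\e\,t_n}.
\]
If $C_0$ is large enough, the assumption on $n$ ensures that $\vartheta_n\le e^{-4}$. Since $r\ge8$, we then have
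\[
\E\bigl(Z_n\ind_{\{Z_n\ge1\}}\bigr)\le\vartheta_n^{r/2}\le\vartheta_n^2\,e^{8-2r}\le\vartheta_n^2\,e^{-r}\le C\,\frac{a_n^2+\Gamma^2}{\e^2t_n^2},
\]
because $\lambda^2e^{-r}$ is bounded by a universal constant. The theorem follows from~(\ref{last}), after enlarging $C_0$ if necessary.\cqfd

\pf{ of Theorem~\ref{T3}} Let $S_n=\sum_{k=1}^n\E\,\Delta(A_k)$. By (S), we have $\E\sum_{k=1}^n(\ell'_k(A_k)-\ell'_k(x))=S_n-n\Delta(x)$ for each $x$, so that $|R_n-S_n|\le2\Gamma$. Let
\[
n_1=\Bigl\lceil C_0\Bigl(\frac{\lambda^2rd}{\Delta_*^2}+\frac\Gamma{\Delta_*}\Bigr)\Bigr\rceil .
\]
For $n\le n_1$, Theorem~\ref{T1} yields
\[
S_n\le S_{n_1}\le170\sqrt{rd\,n_1}+2\Gamma\le C\Bigl(\frac{\lambda rd}{\Delta_*}+\sqrt{\frac{rd\,\Gamma}{\Delta_*}}+\Gamma\Bigr)\le C\Bigl(\frac{\lambda rd}{\Delta_*}+\Gamma\Bigr).
\]
For $n>n_1$, Theorem~\ref{T2} with $\e=\Delta_*$ yields
\[
S_n-S_{n_1}\le C_0\sum_{k=n_1}^{n-1}\Bigl(\frac{rd}{\Delta_*k}+\frac{\Gamma^2}{\Delta_*k^2}\Bigr)\le C\Bigl(\frac{rd\log n}{\Delta_*}+\Gamma\Bigr).
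\]
This proves the regret bound.

For infallibility, we return to~(\ref{last}), which holds for every $n$, with $\e=\Delta_*$. Each of the variables $a_n^2\bar Y_n^2/t_n^2$ and $Z_n^2$ has an $L^2$-norm which is $O(1/n)$, by Proposition~\ref{P2}, Lemma~\ref{L4} and $r\ge8$. Their squares are thus almost surely summable, and the right-hand side of~(\ref{last}) goes to $0$ almost surely.\cqfd

\noindent{\bf Additional remarks.} $\bullet$ The proof also gives a bound in which no gap appears. Squaring~(\ref{key}), averaging with respect to $p_n$ and taking expectations, we get, for all $n\ge1$,
\[
\E\,\Delta(A_{n+1})^2\le C\Bigl(\frac{\lambda^2rd}n+\frac{\Gamma^2}{n^2}\Bigr).
\]

\smallskip
\noindent$\bullet$ The order $1/n$ in Theorem~\ref{T2} cannot be improved. A rate $o(1/n)$ would give a regret $o(\log n)$, in contradiction with the lower bound of Lai and Robbins~\cite{LR}.

\smallskip
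\noindent$\bullet$ When the optimal action is unique, the cost of corruption can be reduced to the order $\sqrt{\Gamma\log n}$ (see~\cite{ZS,DWZ}). This is impossible in the presence of ties. Take three arms with $\ell'=(\frac12,\frac12,1)$ and Bernoulli observations, and lower the loss of one of the first two arms by a small multiple of $1/\sqrt n$ during $n$ steps. Then $\Gamma$ is of order $\sqrt n$. By the classical lower bound for two arms~\cite{ACFS}, every algorithm has a regret of order at least $\sqrt n$ in one of the two cases. So the linear dependence on $\Gamma$ in Theorem~\ref{T3} is the right one.

\smallskip
\noindent$\bullet$ Our bounds do not supersede the earlier ones in every respect. For unrelated arms, the results of~\cite{Ito,JLL} avoid the factor $\log K$ and depend on the individual gaps. For a unique optimal action, the bound of~\cite{DWZ} has no term corresponding to $\lambda$. This term comes from the cost of moving the weights $q_n$, which is kept small through~(\ref{Hbound}). We do not know whether it can be removed.

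\end{document}
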